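\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\wt}[1]{\lVert #1 \rVert}
\newcommand{\MwEC}{\textsc{Mismatch with Error Correcting}\xspace}
\newcommand{\Mis}{\textsc{Mismatch}\xspace}

\begin{document}
\title{Streaming $k$-mismatch with error correcting by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Radoszewski and Starikovskaya on streaming $k$-\MwEC. The problem is to report every substring of a text that differs from a pattern of length $m$ in at most $k$ positions, together with these positions and the differences of the symbols. Our algorithm uses $\Oh(k\log^4 m)$ space and $\Oh(k\log^5 m)$ time per arrival, which is below both of the original bounds. Earlier solutions, including the more efficient one of Clifford, Kociumaka, and Porat (SODA 2019), use periodicity to store all pending occurrences of prefixes of the pattern. We show that it is enough to remember the first two occurrences in each block of the text. The mismatches at any later position of the block are then obtained by one division of polynomials.
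\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper is about pattern matching under the Hamming distance in the streaming model. A pattern $P$ of length $m$ is given first, and a text $T$ of length $n$ is then revealed symbol by symbol. After every symbol the algorithm has to compare $P$ with the last $m$ symbols of the text, although it has no room to store either string.

Porat and Porat~\cite{PP09} showed that exact occurrences can be found in $\Oh(\log m)$ space. They also considered the $k$-\Mis problem, which asks for the alignments with at most $k$ mismatches. Up to polylogarithmic factors, their solution takes $k^3$ space and $k^2$ time per arrival. Clifford et al.~\cite{CFPSS16} lowered these bounds to $k^2$ and $\sqrt{k}$.

Radoszewski and Starikovskaya~\cite{RS} introduced the harder $k$-\MwEC problem and applied it to pattern matching on weighted strings. Here each reported alignment must come with its mismatch positions and, for each of them, the difference between the text symbol and the pattern symbol. Their main result has two parts. For $k=1$, space and time per arrival $\Oh(\log^5 m/\log\log m)$ suffice, with error probability $1/\poly(n)$~\cite[Theorem~1.1]{RS}. For general $k$, space $\Oh(k^2\log^{10} m/\log\log m)$ and time $\Oh(k\log^8 m/\log\log m)$ suffice, with error probability $1/\poly(m)$~\cite[Theorem~1.2]{RS}. We obtain both parts, with smaller bounds, from a single algorithm.

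\begin{theorem}\label{th:one}
There is a streaming algorithm for $1$-\MwEC that uses $\Oh(\log^3 m\log\log m)$ space and $\Oh(\log^4 m\log\log m)$ time per arrival. Each answer is wrong with probability at most $1/\poly(n)$.
\end{theorem}

\begin{theorem}\label{th:k}
There is a streaming algorithm for $k$-\MwEC that uses $\Oh(k\log^4 m)$ space and $\Oh(k\log^5 m)$ time per arrival. Each answer is wrong with probability at most $1/\poly(m)$.
\end{theorem}

Table~\ref{tab:cmp} places Theorem~\ref{th:k} among the known solutions. The bounds of Clifford, Kociumaka, and Porat~\cite{CKP19} are better than ours. What we contribute is a simpler proof.

\begin{table}[htpb]
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
Algorithm & Space & Time per arrival \\\hline\hline
Radoszewski, Starikovskaya~\cite{RS} & $\Oh(k^2\log^{10} m/\log\log m)$ & $\Oh(k\log^8 m/\log\log m)$ \\\hline
Clifford, Kociumaka, Porat~\cite{CKP19} & $\Oh(k\log\frac mk)$ & $\Oh(k+\log\frac mk(\sqrt{k\log k}+\log^3 m))$ \\\hline
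This paper & $\Oh(k\log^4 m)$ & $\Oh(k\log^5 m)$ \\\hline
\end{tabular}
\end{center}
\caption{Streaming algorithms for $k$-\MwEC.}
\label{tab:cmp}
\end{table}

All three algorithms look for prefixes of $P$ of doubling lengths. The obstacle is that many occurrences of one prefix may be waiting to be extended at the same time, and a sketch of the text seems to be needed for each of them.

The proof in~\cite{RS} overcomes this for $k=1$ by a case analysis based on the Fine--Wilf periodicity lemma. It calls streaming algorithms for exact matching, for $1$-\Mis, and for computing periods, and it reaches general $k$ through an approximate matcher and a reduction from~\cite{CFPSS16}. The closest work to ours is~\cite{CKP19}, which treats all $k$ directly. Some of its machinery serves only to speed up the algorithm, and its slower variant~\cite[Corollary~3.4]{CKP19} (see also~\cite{ES25}) is the simplest earlier solution we know of. Its space bound, however, rests on an encoding of all pending occurrences. This encoding is built from a chain of greatest common divisors of approximate periods and from the majority symbols of the resulting residue classes. The occurrences are later retrieved by matching a proxy pattern against a proxy text.

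We neither encode the pending occurrences nor recover their sketches, so we need no description of their structure. That entire step is replaced by one polynomial identity (Lemma~\ref{lem:key}). No other pattern matching algorithm is called. Apart from elementary algebra, the only outside fact we use is Chebyshev's bound that the $N$-th prime is $\Oh(N\log N)$.

Several ingredients are borrowed. The doubling prefixes and the splitting of strings modulo small primes come from~\cite{PP09}. Reported mismatches are used to turn a sketch of the pattern into a sketch of the text in both~\cite{RS} and~\cite{CKP19}. Two $k$-mismatch occurrences at distance $d$ are known to make $d$ an approximate period, and differences with step $d$ (for us, multiplication by $1-z^d$) are used in~\cite{CKP19,GKKP20} to make approximately periodic strings sparse. The link between exact overlaps and commuting words is classical~\cite{LS62}. Our sketch is a standard sparse recovery structure (see, e.g.,~\cite{CF14}) with Karp--Rabin fingerprints~\cite{KR87}, and we analyse it only for completeness. To our knowledge, the new point is that two occurrences and a division suffice to test a whole block.

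\paragraph{Model of computation} As in~\cite{RS}, the pattern is preprocessed before the text arrives, everything kept afterwards counts as space, and error probabilities refer to a single arrival. The input is independent of the random choices, and the degree of the polynomial in the error bounds can be any constant. Space is measured in words of $\Theta(\log n)$ bits, and time bounds are worst-case. Symbols are integers in $[0,\sigma)$ with $\sigma\le\poly(n)$, which covers the constant alphabets of~\cite{RS}. We may assume $1\le k\le m\le n$ and $m\ge4$. Logarithms are binary.

\section{$k$-Mismatch with Error Correcting}
\label{sec:main}
We prove Theorems~\ref{th:one} and~\ref{th:k} together, and begin with the idea. Let $a<b$ be the first two occurrences of a prefix of $P$ in a block of the text, and let $p$ be a later one that we wish to extend. We keep a sketch of the text from $a$ onwards, but we would like one from $p$ onwards. The string $Y$ between $a$ and $p$ is in the way. Now $Y$ almost commutes with the string $X$ between $a$ and $b$: the concatenations $XY$ and $YX$ differ in at most $4k$ positions. This lets a sketch of $X$ cancel $Y$, up to $4k$ stray terms. The stray terms have low degree, so a division leaves them in the remainder.

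\subsection{Preliminaries}

\paragraph{Strings as polynomials} Positions are numbered from $0$. We represent substrings of the text and prefixes of the pattern by the integer polynomials
$$T_{i,j}=\sum_{i\le x<j}T[x]\,z^{x-i}\qquad\text{and}\qquad P_L=\sum_{0\le x<L}P[x]\,z^x .$$
Cutting a substring in two gives
\begin{equation}\label{eq:cut}
T_{i,j}=T_{i,x}+z^{x-i}\,T_{x,j}\qquad\text{for } i\le x\le j .
\end{equation}
Let $\wt f$ be the number of non-zero terms of a polynomial $f$. The \emph{error polynomial} of $P_L$ at position $p$ is $E=T_{p,p+L}-P_L$, and we call $p$ an \emph{occurrence} of $P_L$ if $\wt E\le k$. An occurrence of $P_L$ is also an occurrence of every shorter prefix. The exponents of $E$ are the mismatch positions and its coefficients are the differences of the symbols. Our task is therefore to report each occurrence of $P_m$ with its error polynomial.

\paragraph{Sketches} Fix a constant $\gamma\ge1$ and let $h=\ceil{12\gamma\log(3m)}$. Let $Q$ be a uniformly random set of $h$ of the first $kh$ primes. Fix a prime $\pi>12\sigma m$ whose size is a sufficiently large polynomial in $n$, and choose $r\in\mathbb F_\pi$ uniformly and independently of $Q$.

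\begin{definition}
For $f\in\mathbb Z[z]$, $q\in Q$, and $0\le\rho<q$, let $f_{q,\rho}$ be the sum of the terms of $f$ whose exponents are congruent to $\rho$ modulo $q$. The \emph{sketch} $\sk(f)$ has one cell for each pair $(q,\rho)$. With $f'_{q,\rho}$ denoting the derivative, this cell holds
$$(\alpha,\beta,\phi)=\bigl(f_{q,\rho}(1),\ f'_{q,\rho}(1),\ f_{q,\rho}(r)\bmod\pi\bigr).$$
\end{definition}

By Chebyshev's bound a sketch has $\Oh(S)$ cells, where $S=kh^2\log(kh)$.

\begin{lemma}\label{lem:sketch}
Sketches support the following operations.
\begin{enumerate}[(i)]
\item\label{it:ops} In $\Oh(S)$ time one can compute $\sk(f\pm g)$ and $\sk(z^ef)$, for $0\le e<3m$, from $\sk(f)$ and $\sk(g)$. In the same time one can sketch a polynomial of degree less than $3m$ given as a list of at most $k$ terms.
\item\label{it:dec} There is a decoder that, given $\sk(f)$, uses $\Oh(S\log m)$ time and $\Oh(S)$ space and either returns a polynomial or gives up. Say that it \emph{errs} if it returns a polynomial other than $f$, or gives up although $\wt f\le6k$. For any fixed $f$ with $\deg f<3m$ and coefficients in $[-3\sigma,3\sigma]$, it errs with probability at most $m^{-\gamma}$, and at most $n^{-\gamma}$ if $k=1$.
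\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:ops} Sketches are added and subtracted cell by cell. Multiplication by $z^e$ moves the cell $(q,\rho)$ to $(q,(\rho+e)\bmod q)$ and changes its content to $(\alpha,\beta+e\alpha,r^e\phi)$. A single term affects $h$ cells, and a power $r^e$ takes $\Oh(\log m)$ time.

\eqref{it:dec} The decoder collects the term $\alpha z^e$ from every cell in which $\alpha\ne0$, the ratio $e=\beta/\alpha$ is an integer in $[0,3m)$, and $\phi=\alpha r^e$ in $\mathbb F_\pi$. It removes duplicates by sorting and adds up the terms to get a polynomial $g$. It returns $g$ if $g(r)=f(r)$ in $\mathbb F_\pi$, and gives up otherwise. Here $f(r)$ is the sum of the values $\phi$ for any one $q$. All this costs $\Oh(\log m)$ time per cell.

Fix $Q$. Say that a prime $q$ \emph{isolates} a term of $f$ if no other exponent of $f$ is congruent to its exponent modulo $q$. Let $f_Q$ be the sum of the terms isolated by some $q\in Q$. All these terms are collected. Consider the polynomial $f-f_Q$ and the polynomials $f_{q,\rho}-\alpha z^e$ of the cells that reach the test on $\phi$. They do not depend on $r$, have degree less than $3m$, and have coefficients smaller than $\pi$ in absolute value. Hence $r$ is a root of a non-zero one with probability $\Oh(Sm/\pi)$, which is at most $n^{-\gamma}/2$ by the choice of $\pi$. Outside this event $g=f_Q$, and the decoder returns $f$ if $f_Q=f$ and gives up otherwise.

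It remains to bound the probability that $f_Q\ne f$ when $\wt f\le6k$. The difference of two exponents has at most $\log(3m)$ prime divisors. So a given term is isolated by all but at most $6k\log(3m)\le kh/2$ of the first $kh$ primes. If $k=1$, then $Q$ contains all these $h$ primes, and $f_Q=f$. In general, $Q$ contains no prime that isolates the term with probability at most $2^{-h}$. Thus $f_Q\ne f$ with probability at most $6k\cdot2^{-h}\le m^{-\gamma}/2$.
\end{proof}

\subsection{Two occurrences suffice}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $c\ge0$ and $d\ge1$, let $E$ be the error polynomial of $P_M$ at position $p=a+c$, and let $X$ be a polynomial of degree less than $d$. Put $W=T_{a,p+M}$ and
\begin{equation}\label{eq:F}
F=(1-z^d)(W-z^cP_M)-(1-z^c)X .
\end{equation}
\begin{enumerate}[(i)]
\item\label{it:quot} The quotient in the division of $F$ by $z^c-z^{c+d}$ with remainder is $E$.
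\item\label{it:sparse} Suppose that $c=0$, or that $X=T_{a,a+d}$ and the positions $a$, $a+d$, $p$ are occurrences of $P_L$ for some $L\ge\max(c,d)$. Then $\wt F\le2\wt E+4k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=T_{a,p}$. By~\eqref{eq:cut} we have $W-z^cP_M=Y+z^cE$, and so
$$F=(z^c-z^{c+d})E+R,\qquad\text{where}\quad R=(Y+z^cX)-(X+z^dY).$$
Since $\deg R<c+d$, this proves~\eqref{it:quot}.

For~\eqref{it:sparse} we show that $\wt R\le4k$. If $c=0$, then $Y=0$ and $R=0$. Otherwise let $b=a+d$. Cutting $T_{a,a+c+d}$ once at $p$ and once at $b$ gives $Y+z^cT_{p,p+d}=X+z^dT_{b,b+c}$. Therefore
$$R=z^c(X-T_{p,p+d})-z^d(Y-T_{b,b+c}).$$
Each of $X$ and $T_{p,p+d}$ differs from $P_d$ in at most $k$ terms, and each of $Y$ and $T_{b,b+c}$ differs from $P_c$ in at most $k$ terms. Hence $\wt R\le4k$.
\end{proof}

\begin{example}
Let $k=1$, $P=\mathtt{121132}$, and $T=\mathtt{121111132}$. The prefix $\mathtt{1211}$ has occurrences $0$, $2$, and $3$. To test $p=3$ with $M=6$, take $a=0$, $d=2$, $c=3$, and $X=1+2z$. Then
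$$F=(1-z^2)(1+2z+z^2-z^4)-(1-z^3)(1+2z)=z^6-z^3=(z^3-z^5)(-z)+(z^4-z^3).$$
The quotient $-z$ says that there is one mismatch, at position $1$ of the pattern, with difference $-1$.
\end{example}

\subsection{Occurrences of the prefixes}
The algorithm has levels $j=0,\ldots,\ceil{\log m}$, and level $j$ is responsible for the prefix of length $m_j=\min(2^j,m)$. At time $t$, that is, when $T[t-1]$ arrives, the levels run in increasing order. Level $j$ then \emph{answers} for the position $t-m_j$: it should report this position, with its error polynomial, exactly when it is an occurrence of $P_{m_j}$. The reports of the last level are the output. The sketches $\sk(P_{m_j})$ are computed beforehand in one pass over the pattern, by adding one term at a time.

Level $0$ reports every position $p$, with error polynomial $T[p]-P[0]$. This is correct because $k\ge1$.

Now let $j\ge1$, $L=m_{j-1}=2^{j-1}$, and $M=m_j$, so that $L<M\le2L$. Level $j$ divides the positions of the text into \emph{blocks} $[iL,(i+1)L)$. When level $j-1$ first reports a position $a$ of a block, level $j$ opens a \emph{record} $(a,d,W,X)$ for this block. The second report in the block sets $d$ and $X$, and all further reports are ignored. Algorithm~\ref{alg:level} gives the details. The polynomials $W$, $X$, $F$, $P_L$, and $P_M$ are held only as sketches and are manipulated using Lemma~\ref{lem:sketch}\eqref{it:ops}.

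\begin{algorithm}
\begin{algorithmic}[1]
\State In every record, $W\gets W+T[t-1]\,z^{t-1-a}$ \label{ln:append}
\If{level $j-1$ reports $u=t-L$ with error polynomial $D$}
  \If{this is the first report in the block of $u$}
    \State Open a record with $a\gets u$,\ \ $d\gets1$,\ \ $W\gets P_L+D$,\ \ $X\gets0$ \label{ln:first}
  \ElsIf{this is the second report in the block of $u$}
    \State In the record of this block, $d\gets u-a$,\ \ $X\gets W-z^d(P_L+D)$ \label{ln:second}
  \EndIf
\EndIf
\If{$p=t-M$ lies in a block that has a record with $a\le p$}
  \State $c\gets p-a$,\ \ $F\gets(1-z^d)(W-z^cP_M)-(1-z^c)X$ \label{ln:F}
  \State Decode $\sk(F)$ and, unless the decoder gives up, divide the result by $z^c-z^{c+d}$
  \State If this yields a quotient with at most $k$ terms, report $p$ with this quotient
  \State If $p$ is the last position of its block, delete the record
\EndIf
\end{algorithmic}
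\caption{Level $j\ge1$ at time $t$}
\label{alg:level}
\end{algorithm}

\begin{lemma}\label{lem:level}
Suppose that level $j-1$ answers correctly for all positions in the block of $p$. Then level $j$ answers correctly for $p$, unless the decoder errs on the polynomial $F$ formed for $p$ in line~\ref{ln:F}. This polynomial depends only on the input, $j$, and $p$. It has degree less than $3m$ and coefficients in $[-3\sigma,3\sigma]$.
\end{lemma}
\begin{proof}
By time $t=p+M$, level $j-1$ has reported all occurrences of $P_L$ in the block up to and including position $p$. If there is no record with $a\le p$, then $p$ is not an occurrence of $P_L$, and hence not of $P_M$. It is rightly left unreported.

Assume that there is such a record. Each report $(u,D)$ in the block satisfies $P_L+D=T_{u,u+L}$. Lines~\ref{ln:first} and~\ref{ln:append} thus maintain $W=T_{a,t}$. By~\eqref{eq:cut}, line~\ref{ln:second} sets $X=T_{a,a+d}$, and until then $d=1$ and $X=0$. So $F$ is the polynomial~\eqref{eq:F}, with $a$, $d$, and $X$ determined by the true occurrences of $P_L$. Since $c,d\le L$, we have $\deg F<c+d+M\le3m$. Expanding~\eqref{eq:F} gives three shifted strings with each sign, which bounds the coefficients.

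Suppose that the decoder does not err. By Lemma~\ref{lem:key}\eqref{it:quot}, any quotient we obtain is the error polynomial $E$ of $P_M$ at $p$, so any report is correct. Conversely, let $\wt E\le k$. Then $p$ is an occurrence of $P_L$, so either $p=a$ or line~\ref{ln:second} has been executed. In both cases Lemma~\ref{lem:key}\eqref{it:sparse} gives $\wt F\le6k$. The decoder returns $F$, and $p$ is reported.
\end{proof}

\subsection{Proof of Theorems~\ref{th:one} and~\ref{th:k}}

\paragraph{Error probability} Fix a position $p$ and let $I$ be its block at the last level. Then $|I|<m$, and $I$ is a union of blocks at every level. For each level $j\ge1$ and each position of $I$, Lemma~\ref{lem:level} specifies at most one polynomial $F$. These are at most $m\ceil{\log m}\le m^2$ polynomials, and they do not depend on the random choices. If the decoder errs on none of them, then by induction on $j$ every level answers correctly on all of $I$. By Lemma~\ref{lem:sketch}\eqref{it:dec} and the union bound, the answer for $p$ is wrong with probability at most $m^{2-\gamma}$, and at most $n^{2-\gamma}$ if $k=1$. The constant $\gamma$ is arbitrary.

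\paragraph{Complexity} The record of the block $[iL,(i+1)L)$ exists only at times in $[(i+1)L,(i+3)L)$. So each level has at most two records at a time and stores $\Oh(1)$ sketches. In a correct run all integers are polynomial in $n$, and we give each of them a fixed number of words. An overflow can only occur in a record that has received a wrong report, and we ignore it.

At each arrival a level performs $\Oh(1)$ operations on sketches, at most one decoding, and at most one division. For the division, we put the $\Oh(S)$ decoded terms in a balanced search tree. While the leading term $\alpha z^e$ has $e\ge c+d$, we add $-\alpha z^{e-c-d}$ to the quotient and replace $\alpha z^e$ with $\alpha z^{e-d}$, combining like terms. Every step produces a new term of the quotient, so we can stop after $k+1$ steps. A level therefore needs $\Oh(S)$ space and $\Oh(S\log m)$ time.

Over all levels, the algorithm uses $\Oh(S\log m)$ space and $\Oh(S\log^2 m)$ time per arrival. For $k=1$ we have $S=\Oh(\log^2 m\log\log m)$, which gives Theorem~\ref{th:one}. For every $k\le m$ we have $S=\Oh(k\log^3 m)$, which gives Theorem~\ref{th:k}. \qed

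\section{Conclusions}
We have shown that $k$-\MwEC can be solved with a constant number of linear sketches for each of $\Oh(\log m)$ prefixes of the pattern, without any analysis of periods. The algorithms for weighted strings in~\cite[Theorem~1.3]{RS} use this problem as a black box, so they can be run on top of Theorem~\ref{th:k}. Our algorithm may call the decoder at every arrival, and so it does not reach the roughly $\sqrt k$ time that~\cite{CKP19} achieves when mismatches are listed only on demand. We do not know whether Lemma~\ref{lem:key} leads to an equally short proof of that bound.

\end{document}
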